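# Modification to circular-arc graphs is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is *circular-arc* if it is the intersection graph of arcs of a circle. Given a graph $G$ and integers $k_1,k_2,k_3$, the *circular-arc editing problem* asks whether $G$ can be made circular-arc by deleting at most $k_1$ vertices, deleting at most $k_2$ edges and adding at most $k_3$ edges. We solve this problem deterministically in time $f(k_1+k_2+k_3)\,n^{O(1)}$, with $f$ computable. In particular, vertex deletion, edge deletion and completion to circular-arc graphs are fixed-parameter tractable. The main step is a necessary condition on small minimal solutions: the vertices they touch contain no large well-linked set. No list of forbidden subgraphs is needed.

**Keywords:** circular-arc graphs, chord diagrams, graph modification, minimal completion, rank-width.

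## 1 Introduction

A modification problem asks whether a few changes bring a graph into a given class. We consider circular-arc graphs, for which vertex deletion is already NP-hard [18]. To our knowledge, it was open whether any of the modification problems for this class is fixed-parameter tractable.

**Theorem 1.1.** *The circular-arc editing problem can be solved deterministically in time $f(k)\,n^{O(1)}$, where $k=k_1+k_2+k_3$ and $f$ is computable.*

Our argument has parallels with the method by which Pardal [23] characterized split circle graphs. She fixes an induced subgraph whose circle model is essentially unique, and partitions the other vertices by their position relative to it. The remaining choices become a $2$-coloring of an auxiliary graph, and failure is witnessed by a path or a cycle.

We borrow the idea of an anchor, taking for it the highly connected part of the graph, and we also use an auxiliary graph. Instead of listing the bad paths, we show that one such path cannot pass through many scattered deletion sets. This limits where minimal solutions can lie, and the limit suffices for an algorithm.

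Section 2 collects facts about circular-arc models. Section 3 contains the main structural argument, and Section 4 applies it to minimal solutions. Section 5 gives the algorithm.

### 1.1 Known results on modification problems

Cai [3] proved tractability for classes with finitely many forbidden induced subgraphs. Beyond these, tractability is known for chordal editing [6], and for completion [25], vertex deletion [5] and edge deletion [4] to interval graphs. It is also known for vertex deletion to bipartite permutation graphs [2]. In contrast, vertex deletion to perfect graphs is W[2]-hard [13]. See [11] for a survey.

The closest result is due to Cao, Wang and Yuan [7]. They treat vertex deletion to *proper* circular-arc graphs, and modification to proper Helly circular-arc graphs. Their algorithms use the forbidden induced subgraphs of these subclasses.

### 1.2 Basic definitions and notation

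A quantity is *bounded* if it is at most a computable function of the parameters of the statement at hand. We write $N[u]$ for the closed neighborhood of $u$. The vertex $u$ is *universal* if $N[u]=V$, and $u,w$ are *twins* if $N[u]=N[w]$.

The *cut-rank* $\rho(A)$ is the rank over $GF(2)$ of the adjacency matrix between $A$ and $V\setminus A$. It is symmetric and submodular. A set $W$ is *well-linked* if $\min(|W\cap A|,|W\setminus A|)\le\rho(A)$ for all $A$.

A *rank-decomposition* is a rooted binary tree with leaf set $V$. Its width is the largest cut-rank of the set of leaves below a node. The *rank-width* is the least possible width.

A *tangle of order $\theta\ge2$* is a family of sets of cut-rank less than $\theta$ that contains one side of every such cut. No three members may cover $V$, and no $V\setminus\{v\}$ may be a member. Thus singletons are members, and so is every set of cut-rank less than $\theta$ covered by two members.

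A *share* of a chord diagram is a set of chords whose ends form at most two intervals in the cyclic order of all ends. A *mutation* reverses both intervals, exchanges them, or does both.

We use the following results.

- **(K1)** Circular-arc graphs can be recognized in polynomial time [20].
- **(K2)** A graph of rank-width at least $\theta$ has a tangle of order $\theta$ [24]; see [21].
- **(K3)** If the rank-width is at most $\omega$, a rank-decomposition of bounded width and depth $O(\log n)$ can be found in time $f(\omega)n^{O(1)}$ [10, 22].
- **(K4)** Let $\varphi$ be a first-order formula and let $\rho(A)\le s$. The tuples over $A$ and over $V\setminus A$ can be colored with a bounded number of colors so that the following holds. For each distribution of the free variables between the two sides, the truth of $\varphi$ depends only on the two colors. This is the Feferman–Vaught theorem; see [19].
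- **(K5)** Chord diagrams with the same crossing graph are related by mutations [8]. This also holds for labeled chords, as one sees by attaching very different numbers of pendant chords to different chords.
- **(K6)** Given a weighted graph on $m$ vertices and $0<\gamma<1$, one can find deterministically, in polynomial time, a reweighted subgraph with $O(m/\gamma^2)$ edges that preserves every cut weight within a factor $1\pm\gamma$ [1].

The next lemma is the usual matroid property of tangles [24].

**Lemma 1.2.** *Let $\mathcal T$ be a tangle of order $\theta>2g$, and let $Q\subseteq V$. Either $Q$ lies in a member of cut-rank at most $g$, or some $Q_0\subseteq Q$ of size $g+1$ satisfies $|A\cap Q_0|\le\rho(A)$ for all $A\in\mathcal T$.*

*Proof.* Take $Q_0\subseteq Q$ maximal subject to these inequalities, and suppose $|Q_0|\le g$. Call a member *tight* if equality holds. Every vertex of $Q\setminus Q_0$ lies in a tight member by maximality, and singletons of $Q_0$ are tight.

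The union and intersection of two tight members have cut-rank at most $2g$, so both are members. By submodularity, the union is tight. Hence one tight member contains $Q$. ∎

## 2 Preliminaries

In this section we recall normal models and the auxiliary graph that governs them. We then show that only bounded information about a model passes through a cut of small rank.

### 2.1 Normal models

In a *model*, each vertex $u$ has an arc running clockwise from its left end $\ell(u)$ to its right end $r(u)$. All ends are distinct. The *chord* of $u$ joins its ends.

Two arcs are *disjoint*, are *nested*, *cover* the circle, or *overlap*. The last relation means that their chords cross. In any graph, the *type* of two non-universal vertices $u,w$ is:

- *disjoint*, if they are nonadjacent;
- *nested*, with $u$ inside $w$, if $N[u]\subseteq N[w]$, and symmetrically;
- *cover*, if they are adjacent and $N[z]\subseteq N[w]$ for all $z\notin N[u]$;
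- *overlap*, otherwise.

The cover condition is symmetric, and the four types exclude each other. A model is *normal* if every two non-universal vertices are in the relation named by their type. Twins may be nested in either direction. Normal models are due to Hsu [15].

A *guard* for $u$ is a nonempty set $T\subseteq V\setminus N[u]$ such that:

- **(G1)** every neighbor $w$ of $u$ with $N[w]\not\subseteq N[u]$ has a neighbor in $T$;
- **(G2)** for every $w$ overlapping $u$, some $z\in T$ has $N[z]\not\subseteq N[w]$.

**Lemma 2.1.**

1. *Every model can be made normal, with any prescribed nesting order of twins. This can be done without changing the cyclic order of the ends of any twin-free set of non-universal vertices whose relations already agree with their types.*
2. *In a circular-arc graph, every non-universal vertex has a guard of size at most two.*
3. *In any graph, suppose an induced subgraph contains $u$, $w$ and a guard for each. Then $u,w$ remain non-universal there, keep their type, and do not become twins.*

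*Proof.* Set the universal vertices aside. They can be put back as arcs containing all other ends. If two arcs do not overlap, their relation agrees with their type.

Repeatedly exchange two consecutive ends of overlapping arcs, as long as this does not change the graph. Each step removes one crossing. No step exchanges the ends of a pair whose relation agrees with its type.

When the process stops, the arcs in a maximal run of right ends are nested in increasing order. The arcs in the following run of left ends are nested in decreasing order. The last arc of the first run is disjoint from the first arc of the second. Hence every arc of the first run is disjoint from every arc of the second.

Let $u^+$ be the first arc starting after $r(u)$, and let $u^-$ be the last arc ending before $\ell(u)$. Both are disjoint from $u$. An arc meeting both $u$ and a non-neighbor of $u$ contains $\ell(u^+)$ or $r(u^-)$. Thus $\{u^+,u^-\}$ satisfies (G1).

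Suppose that $\ell(u),\ell(w),r(u),r(w)$ appear in this order. The two right ends lie in different runs, so $u^+\in N[w]\setminus N[u]$. Likewise $w^-\in N[u]\setminus N[w]$.

Since $u,w$ are adjacent, the ends $r(w),\ell(w^+),r(u^-),\ell(u)$ appear in this order. So $u^-$ either misses $w$ or meets $w^+$, and $N[u^-]\not\subseteq N[w]$. Symmetrically, $N[w^+]\not\subseteq N[u]$. This proves normality and (G2).

Twins have their ends in the same runs, and an arc nested between twins is their twin. Each twin class is therefore consecutive at both ends and can be permuted freely. This proves (1) and (2).

For (3), nonadjacency, neighborhood inclusion and the cover condition pass to induced subgraphs. Non-inclusion for adjacent vertices is preserved by (G1). Finally, if $u,w$ overlap, take $z$ from (G2). Either $z\notin N[w]$, or $z$ has a neighbor in the guard for $w$. In both cases the cover condition still fails. ∎

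### 2.2 The auxiliary graph

To *cut* a model at a point, replace each arc containing that point by its complement. This gives intervals on a line. Once we know which arcs were complemented, the relations between arcs and between intervals determine each other.

Suppose each pair of elements of a finite set is labeled as disjoint, overlapping, or nested in a given direction. A pair is *free* if it is not nested. The *auxiliary graph* has the ordered free pairs as vertices. We join $(u,w)$ to $(u',w)$, and $(w,u)$ to $(w,u')$, whenever $u,u'$ are not disjoint and $u,u',w$ do not pairwise overlap.

In a realization by intervals, adjacent pairs point the same way. Indeed, suppose $w$ lies between $u$ and $u'$ in the left-to-right order of free pairs. If $u,u'$ intersect, then all three intervals overlap.

The following converse is due to McConnell [20] and to Francis, Hell and Stacho [12]. We give a proof by the lexicographic method of Hell and Huang [14].

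**Lemma 2.2.** *Suppose that the labels on every three elements are realizable by intervals. If no path of the auxiliary graph joins a pair to its reverse, then all the labels are realizable by intervals.*

*Proof.* Order the elements arbitrarily. From each two mutually reversed components, choose the one containing their lexicographically least pair. Write $u\to w$ for the chosen pairs.

**Claim.** *If $a\to b\to c\to a$, the same holds with $(a,b)$ replaced by any pair in its component.*

The three pairs are all disjoint or all overlapping. Otherwise some pair, say $a,c$, overlaps, and $(a,b)$ is adjacent to $(c,b)$, which is impossible.

Let $(a',b)$ be adjacent to $(a,b)$; the other kind of step is symmetric. Then $a'\ne c$, and $(a',b)$ is not adjacent to $(c,b)$. So either $a',c$ are disjoint or $a',b,c$ pairwise overlap.

If $a,a',c$ pairwise overlapped, so would $a,b,c$ and $a',b,c$, and hence $a,a',b$. This contradicts the assumed adjacency. Therefore $(c,a)$ is adjacent to $(c,a')$, and $c\to a'$. The claim follows.

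Suppose there is a directed triangle, and take one with lexicographically least vertex set. It contains a pair $a\to b$ with $a>b$. Replacing this pair by the least pair of its component gives a smaller triangle. So there are no directed triangles.

The labels and arrows order the four ends of every two elements. To see that this defines a linear order on all ends, it suffices to realize the arrows on every three elements.

If the three pairs are all disjoint or all overlapping, every acyclic orientation is realizable. If one overlaps and two are disjoint, all four orientations respecting adjacency are realizable. In every other case, adjacency ties all the free pairs together. The arrows are then those of the given realization or of its mirror image. ∎

### 2.3 Cuts of small rank

Given a partition $(A,B)$ of the vertices, a *run* is now a maximal sequence of consecutive ends from the same side.

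**Lemma 2.3.** *If a circular-arc graph has a cut $(A,B)$ of rank at most $s$, then it has a normal model with a bounded number of runs.*

*Proof.* Universal vertices can be put back at the cost of four runs, so we ignore them. Nest twins from $A$ inside their twins from $B$. Subject to this, take a normal model with the fewest runs, and cut it at a point.

By (K4), we can color the vertices with a bounded number of colors so that the relation between an $A$-interval and a $B$-interval depends only on their colors. For each color, mark the first and last left end, and the first and last right end. A *zone* is the sequence of ends strictly between two consecutive marks.

Suppose $a\in A$ and $b\in B$ have ends in one zone. For each of these ends, there are ends of the same kind and color both before and after the zone. Consequently, either $a,b$ are disjoint, or they overlap and the two ends are of the same kind.

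In the second case, say both are left ends. An interval of the color of $a$ starts before the zone and overlaps an interval of the color of $b$ starting after it. So it contains the zone. Hence every $B$-interval with an end in the zone overlaps $a$. Repeating this argument leaves two cases for a zone with many runs.

***Case (1).*** *All pairs from opposite sides with ends in the zone are disjoint.* Take four consecutive runs. An interval with an end in one of the middle two has both ends in that run. Exchanging these two runs preserves all relations and reduces the number of runs, a contradiction.

***Case (2).*** *All such pairs overlap, and all ends in the zone are of one kind, say left ends.* The intervals starting in one run all end before those starting in the next. If the zone has sufficiently many runs, four consecutive runs $X_1,\dots,X_4$ therefore have all their right ends in one zone. That zone also falls under Case (2).

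An $A$-interval and a $B$-interval ending in that zone have their left ends in the same order as their right ends. It follows that the right ends belonging to $X_2$ and $X_3$ form exactly two consecutive runs. Exchange these runs, and exchange $X_2$ and $X_3$. Again all relations are preserved and the number of runs drops, a contradiction.

Thus there are boundedly many zones, each with boundedly many runs. ∎

Consider a model of a graph with labeled vertices, with its circle divided into $m$ consecutive, possibly empty sectors. The *entry* of a vertex records its label, the sectors of its ends, and their order if they share a sector. The *pattern* is the set of entries.

Suppose the sectors for $A$ are interleaved with the runs of $B$. We may substitute for them the sectors of any other model with the same pattern. Each new vertex then has the same relations to $B$ as some old vertex with its label. We call this *pasting*.

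**Corollary 2.4.** *Graphs with $\kappa$ labels fall into a bounded number of classes with the following property. Let $F$ be an induced subgraph of $G$ whose equally labeled vertices have the same neighbors outside $F$. Replacing $F$ by a graph of the same class does not change whether $G$ is circular-arc.*

*Proof.* Take $m$ from Lemma 2.3 with $s=\kappa$. Classify the labeled graphs by their sets of patterns with $m$ sectors, and paste. ∎

## 3 Graphs with many disjoint deletion sets

This section is devoted to the following theorem.

**Theorem 3.1.** *For all $k,q\ge1$ there is a computable $t_0$ such that the following holds for $t\ge t_0$. Let $Z_1,\dots,Z_t$ be disjoint sets of at most $k$ vertices of $G$, with every $G-Z_j$ circular-arc. Suppose that every cut of rank at most $8k+30$ has a side meeting at most $q$ of the $Z_j$. Then $G$ is circular-arc.*

We first compare the models of the graphs $G-Z_j$ two at a time. We then find a common point at which to cut them, and finally apply Lemma 2.2.

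Delete all universal vertices, and all but one vertex of each twin class. This does not affect being circular-arc. If some $Z_j$ becomes empty, we are done. Otherwise the hypothesis still holds for cuts of rank less than $\theta=8k+30$.

Call a set *light* if it meets at most $q$ of the $Z_j$, and *heavy* if its complement is light. We assume $t>20q$, so twenty light sets cannot cover $V$. Hence:

> $(\ast)$ A set of cut-rank less than $\theta$ covered by at most nineteen light sets is light.

In particular, the light sets of cut-rank less than $\theta$ form a tangle. We will repeatedly pass to a *large* set of indices, meaning one whose size can be made to exceed any required bound by increasing $t$. Lightness always refers to the original sets.

### 3.1 Intact vertices

Every vertex $u$ has a guard of size at most $14$ in $G$. To obtain one, unite its guards from Lemma 2.1(2) in those graphs $G-Z_1,\dots,G-Z_7$ where it is present and non-universal. The premise of (G1) or (G2) is witnessed by at most six vertices, including $u$ and $w$, and these avoid one of the seven sets.

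Fix an order on $V$. For each $u$, choose the lexicographically least $14$-tuple, with repetitions allowed, that is a guard for $u$. We say that $u$ is *intact for $j$* if $u$ and this guard avoid $Z_j$. Each vertex fails to be intact for at most $15$ indices.

By Lemma 2.1(3), vertices intact for $j$ and $j'$ keep their types in $G-Z_j$ and in $G-Z_j-Z_{j'}$.

**Lemma 3.2.** *If $B$ is light and has cut-rank at most $2k+7$, then all its vertices are intact for all but at most $q'$ indices, where $q'$ is bounded.*

*Proof.* Being a guard is a first-order property. For $u\in B$, consider the entries of its chosen guard that lie outside $B$. They form the least tuple of their color in (K4), since otherwise the guard could be made lexicographically smaller. So all these entries come from one set of bounded size. ∎

### 3.2 Partition of a normal model into bags

For $j\ne j'$, let $H_{jj'}$ be $G-Z_j-Z_{j'}$ with its universal vertices removed. Fix a nesting order for its twins, to be used in all its normal models. The next lemma supplies the anchor. For a full description of the normal models of a graph, see Hsu [15] and Krawczyk [17].

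**Lemma 3.3.** *Let $M$ be a normal model of $H=H_{jj'}$. Its circle can be divided into cells, grouped in pairs, with the following properties.*

1. *Every vertex has both ends in one pair of cells. The vertices of a pair form a* bag*. Each bag is light and has cut-rank at most $2k+7$ in $G$.*
2. *Every normal model of $H$, or its mirror image, has corresponding cells in the same cyclic order, with every end in the same cell as in $M$. There is one possible exception: in one fixed* exceptional *bag, a vertex overlapping all vertices outside that bag may have its ends exchanged.*

*Proof.* Suppose the ends of a set form at most two intervals in $M$. Its arcs have at most six positions relative to these intervals, so its cut-rank in $G$ is at most $6+1+2k$. It is therefore light or heavy.

Every set of removed universal vertices has cut-rank at most $2k+1$. Adding these vertices one at a time and using $(\ast)$ shows that they form a light set. Thus $V(H)$ is heavy.

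**Claim 1.** *The crossing graph has a component $C$ such that the chords in each gap between consecutive ends of $C$ form a light set.*

Take a minimal heavy set $A$ whose ends form one interval. Let $C$ be the component containing the first end of that interval. By minimality, the inner gaps of $C$ hold light sets. The remaining gap holds a final part of $A$, which is light, together with $V(H)\setminus A$. Now $(\ast)$ proves the claim.

For $A\subseteq C$, let $d(A)$ count the changes between $A$ and $C\setminus A$ around the circle. This function is submodular, and the shares of $C$ are the sets with $d\le4$. Since $C$ is connected, $d\ge4$ on nonempty proper subsets. Thus the union of two intersecting shares is a share.

For a share $A$ of $C$, let $\hat A$ consist of $A$ and the chords in gaps flanked by two ends of $A$. Call $A$ *small* if $\hat A$ is light. Singletons are small, and of two complementary shares at least one is small. The union of two intersecting small shares is small by $(\ast)$, since it acquires at most four new gaps.

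The maximal small shares therefore partition $C$. Call them *blocks*, and let $m$ be their number. Each block occupies two intervals, its *slots*, and contains a chord *joining* them.

The $m$ sets $\hat B$ and the $2m$ gaps between slots cover $V(H)$. Hence $m\ge7$. Choose one joining chord from each block to obtain a connected diagram $Q$. Every share of $Q$ has at most one or at least $m-1$ chords.

**Claim 2.** *The crossing graph of $Q$ is $2$-connected and has at most one universal vertex.*

If removing a chord disconnects $Q$, the other chords split into two sets, each occupying one interval. The removed chord has an end inside each interval, so both sets are shares of $Q$. If two chords cross all others, the remaining chords form two shares, according to the quadrants they join. In either case some share has between $2$ and $m-2$ chords, a contradiction.

**Claim 3.** *In every diagram with the same crossing graph as $C$, the blocks occupy two slots each, arranged as in $Q$ up to reflection.*

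By (K5), it suffices to show that a mutation preserves this arrangement. A share $A$ splits at most four blocks, since each split block has a change inside one of its slots.

Mutating the complementary share has the same effect up to reflection. We may therefore assume that $A$ avoids at least two blocks. The union of the blocks meeting $A$ is a share, so it consists of at most one block. A mutation within one block preserves the arrangement. This proves the claim.

Let $M'$ be another normal model. Reflect it if necessary, and identify its slots with those of $M$. Let $E$ be the block that is universal in $Q$, if there is one. Recall that, when two chords do not cross, their type tells whether either arc contains the ends of the other.

Consider a block $B\ne E$. Between its slots lie its two *sides*. Some chord of another block crosses no chord of $B$. Its types determine which arcs of $B$ contain its side.

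The joining chords of $B$ are exactly those crossing a chord outside $B$, so the arcs containing the other side are determined too. In particular, every joining chord of $B$ has its left end in the same slot in both models.

Next, let $B$ be any block. By Claim 2, its slots are separated by a joining chord of a block other than $E$. The type with this chord determines the slot of every non-joining chord of $B$.

Finally, let $z\notin C$. Distinct gaps of a connected diagram lie in distinct sets of arcs. Hence $z$ lies inside a slot of $B\ne E$ exactly when the arcs of $B$ containing its ends differ from those containing either side. This condition is the same in both models, and the slot is determined as before.

If $z$ lies inside no such slot, it lies between two consecutive slots of blocks other than $E$. Its types determine these slots, because $Q$ remains connected when the chord of $E$ is removed.

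To form the cells, extend each slot of $E$ by both adjacent gaps. Attach every other gap between slots to the preceding slot. Property (1) follows from $(\ast)$.

Only the joining chords of $E$ can have their ends exchanged. Even this is excluded for a chord that does not overlap some vertex outside its bag, since that vertex keeps its cell. This proves (2). ∎

We fix such a partition for every pair $j,j'$.

### 3.3 A common cut point

Call three vertices *chiral* if two of them overlap, or if their types are all disjoint or all cover. A diagram realizing these types differs from its mirror image.

**Lemma 3.4.** *There are a large set $J$ and a chiral triple $x,y,z$, intact for every $j\in J$, that lies in three distinct non-exceptional bags of $H_{jj'}$ for all distinct $j,j'\in J$.*

*Proof.* It suffices to find a set of bounded size that contains a suitable triple for each pair of indices for which it is intact. Ramsey's theorem then gives $J$.

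Again by Ramsey's theorem, there is a set $X$ of $6q+3$ vertices from distinct $Z_j$ whose pairs all have the same type, ignoring the direction of nesting. Each bag contains at most $q$ of them. Unless they are nested, $X$ is the required set.

Suppose they are nested. Let $v\in X$ have more than $2q$ members of $X$ inside it and more than $2q$ containing it. There are $2q+1$ such vertices. Put $g=4k+14$.

Suppose that the vertices overlapping $v$ lie in a light set $A$ with $\rho(A)\le g$. Take a normal model of some $G-Z_j$ with $X$ intact for $j$. Let $B$ consist of the non-universal vertices outside $A$ having both ends strictly inside the arc of $v$.

The vertices of $B$ have at most two neighborhoods among the chords outside $v$. Thus $\rho(B)\le g+k+3<\theta$. But both $B$ and its complement contain more than $q$ members of $X$, a contradiction.

By Lemma 1.2, there is a set $Q_v$ of $4k+15$ vertices overlapping $v$ that meets every bag in at most $2k+7$ vertices. Add all the sets $Q_v$ to $X$.

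Given $j,j'$, choose such a $v$ outside the exceptional bag. Choose a vertex of $Q_v$ outside that bag and the bag of $v$. A third vertex can be chosen from the original $X$, avoiding these three bags. ∎

The *signature* of $u$ in a model is the cyclic order of $\ell(u),r(u),\ell(x),\ell(y)$. From now on, models are cut just before $\ell(x)$.

**Lemma 3.5.** *After shrinking $J$ to a large subset, there are models $M_j$ of $G-Z_j$, for $j\in J$, and a standard signature for every vertex, as follows. Call $j$* good *for $u$ if $u$ is intact for $j$ and has its standard signature in $M_j$.*

1. *In $M_j$, the relations between vertices intact for $j$ agree with their types in $G$.*
2. *Of the indices for which $u$ is intact, at most two are not good. If $j$ is one of them, then $u$ overlaps $x$, and $M_j$ disagrees with the standard signature on whether $u$ contains $\ell(x)$.*
3. *Suppose $j,j'$ are good for $u,w$. If the intervals of $u,w$ start in different orders in $M_j$ and $M_{j'}$, then $u,w$ lie in one bag of $H_{jj'}$.*

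*Proof.* Any two models satisfying (1) can be restricted to $H_{jj'}$ and normalized. By Lemma 2.1, this does not reorder the ends of vertices intact for both indices. So Lemma 3.3 compares the positions of these ends.

In particular, all such models induce the same diagram on $x,y,z$ up to reflection. We always reflect models to give the same diagram. As the triple is chiral, the comparison then holds without reflection.

Start with normal models. Remove sixteen *reference* indices from $J$. For a reference $i$ and $j\in J$, consider three cells of $H_{ij}$: those containing $\ell(x)$ and $\ell(y)$, and one cell of the exceptional bag.

On the ends of vertices intact for $i$ and $j$, these cells correspond to arcs $I^1_{ij},I^2_{ij},I^3_{ij}$ of the circle of $M_i$. The third may be empty. For fixed $i$, the arcs $I^1_{ij}$ have a common point, and so do the arcs $I^2_{ij}$. Shrinking $J$, we may assume that the arcs $I^3_{ij}$ either have a common point or are pairwise disjoint.

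In each family with a common point, select the sixteen arcs reaching farthest clockwise from it and the sixteen reaching farthest counterclockwise. Remove their indices from $J$. Let $U$ be the union of their bags together with $x,y,z$.

The set $U$ has bounded cut-rank. By Lemma 3.2, we may assume that all its vertices are intact for every $j\in J$.

Suppose $u$ is intact for $i$ and has an end in a remaining arc of one of these families. That end lies in sixteen selected arcs, and $u$ is intact for the index of one of them. Hence $u\in U$.

Now choose each $M_j$, for $j\in J$, to be normal with boundedly many runs for the cut at $U$, using Lemma 2.3. For $u\notin U$, take its standard signature from a reference $i$ for which it is intact.

Let $u$ also be intact for $j$. It has no end in the cells of $\ell(x)$ and $\ell(y)$ in $H_{ij}$. If its ends lie in different cells, the cells determine its signature. If they lie in one cell, their order is determined by its type with a vertex among $x,y$ outside its bag.

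So its signature in $M_j$ is standard unless its ends are exchanged. An exchange requires that $u$ overlap $x$ and have an end in $I^3_{ij}$. These arcs must then be pairwise disjoint, so this happens for at most two indices. This proves (2) outside $U$.

Label $U$ by colors from (K4) that determine its types to $V\setminus U$. Give $x,y$ private labels. Shrink $J$ so that all $M_j$ have the same pattern on $U$, and the same order of $\ell(x),\ell(y)$ if these share a sector. Then paste the $U$-part of one of these models into all the others.

This preserves adjacency, property (1), and all signatures outside $U$. Each vertex of $U$ now has a constant signature, which we declare standard.

For (3), compare $M_j$ and $M_{j'}$ through the cells of $H_{jj'}$. Equal signatures rule out an exchange of ends. They also determine the side of $\ell(x)$ for an end in its cell. Thus ends of $u,w$ in different cells have the same order in both cut models. ∎

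### 3.4 Proof of Theorem 3.1

Call an index *bad* for $u$ if it is not good. Each vertex has at most $17$ bad indices.

The types in $G$ and the standard signatures prescribe an interval relation for every pair. Any three vertices have a common good index, so their relations are realizable. By Lemma 2.2, it suffices to show that no path of the auxiliary graph joins a pair to its reverse. Undoing the complementations then gives a model of $G$.

Suppose such a path exists. An index good for $u$ and $w$ *votes for* $(u,w)$ if $u$ precedes $w$ in its model, and otherwise *votes against* it. Along an edge of the auxiliary graph, at most $51$ indices change their vote or abstention.

The two ends of the path have opposite votes. As $J$ is large, some pair $e$ on the path has at least $|J|/3$ votes each way.

There is also a path from $e$ to its reverse. Every index is bad for some vertex occurring on this path, since otherwise its vote would never change. Take the shortest initial segment whose vertices have at least $q'+5$ bad indices in total. Let $S$ be this vertex set. It has at most $q'+39$ bad indices.

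We can therefore choose $j,j'$, good for all of $S$, that vote differently on $e$. They vote differently on every pair of the segment. By Lemma 3.5(3), and because consecutive pairs share a vertex, $S$ lies in one bag of $H_{jj'}$. By Lemma 3.2, $S$ is intact for all but $q'$ indices.

It remains to count the bad indices for which $S$ is intact. The vertex $x$ starts first in every cut model, so $x\notin S$.

If $x$ overlaps exactly one vertex of a free pair, the position of the other relative to $r(x)$ determines their order. Then $j,j'$ could not disagree. Consequently $x$ overlaps all vertices of $S$ or none.

***Case (1).*** *It overlaps none.* By Lemma 3.5(2), there are no further bad indices.

***Case (2).*** *It overlaps all.* All intervals of $S$ contain $r(x)$, so no two are disjoint. Each step of the segment therefore replaces a vertex $u$ by a vertex $u'$ whose interval is nested with that of $u$.

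Their chords cross the chord of $x$ but not each other. Their type thus determines whether their arcs contain the same end of $x$. By Lemma 3.5(2), an index for which $S$ is intact is bad for $u'$ exactly when it is bad for $u$. Every further bad index is hence bad for a vertex of $e$, and there are at most four.

In both cases $S$ has at most $q'+4$ bad indices, a contradiction. ∎

## 4 A necessary condition for minimal solutions

An *operation* deletes a vertex, deletes an edge, or adds an edge. A *solution* is a set of operations producing a circular-arc graph. It is *minimal* if no proper subset is a solution. A vertex is *$k$-essential* if it is involved in a minimal solution with at most $k$ operations.

**Theorem 4.1.** *There is a computable function $g$ such that every well-linked set of $k$-essential vertices has size at most $g(k)$.*

A *scheme* is a set of operations on positions $1,\dots,h$. We apply it to a tuple of vertices by first deleting edges, then adding edges, and finally deleting vertices. Loops are ignored. We also allow *dummy* vertices outside the graph, and ignore operations involving them.

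**Lemma 4.2.** *Let $\rho(A)\le s$ and $I\subseteq\{1,\dots,h\}$. The tuples in $A^I$ fall into a bounded number of classes with the following property. For every scheme and every choice of the other entries outside $A$, whether the result is circular-arc depends only on the class.*

*Proof.* Label each vertex of $A$ by its neighborhood outside $A$ and the set of positions it occupies. After applying a scheme, the labels still determine adjacency across the cut. Record, for every scheme, the class from Corollary 2.4 of the resulting labeled graph on $A$. ∎

*Proof of Theorem 4.1.* Let $W$ be a sufficiently large well-linked set of $k$-essential vertices. Describe a minimal solution involving each $v\in W$ by a scheme and a tuple of $h\le2k$ distinct vertices. Put $v$ first, and require every position to be used.

By the pigeonhole principle and the sunflower lemma, we obtain many tuples with these properties:

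- one scheme gives a minimal solution on each;
- they agree on all but $d$ positions;
- their sets $Z_j$ of remaining entries are pairwise disjoint;
- their first entries lie in $W\cap Z_j$.

We show by induction on $d$ that the number of such tuples is bounded. For $d=0$ there are none.

Let $G^*$ result from the operations involving only fixed positions. Every $G^*-Z_j$ is circular-arc, but $G^*$ is not, by minimality. Fix $q$, and suppose there are enough tuples to apply Theorem 3.1. Then some cut of $G^*$ of rank at most $8h+30$ has both sides meeting more than $q$ of the $Z_j$.

This gives a cut of $G$ of rank at most $s=9h+30$. One side $A$ contains at most $s$ vertices of $W$. So more than $q-s$ tuples have $Z_j\cap A\ne\emptyset$ and their first entry outside $A$.

Group these tuples by their positions in $A$ and their class in Lemma 4.2. The number of groups is bounded independently of $q$. In a largest group, replace the $A$-part of every tuple by that of one fixed member.

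This preserves the outcome of every subscheme, and hence minimality. The new tuples have all four properties with a smaller $d$. For $q$ sufficiently large, this contradicts the induction hypothesis. ∎

**Corollary 4.3.** *Suppose that $G[P]$ has rank-width at most $\omega$ and every vertex outside $P$ is $k$-essential. Then $G$ has rank-width at most $\omega+2g(k)+1$.*

*Proof.* Write $g=g(k)$. Otherwise (K2) gives a tangle of order $\omega+2g+2$. Apply Lemma 1.2 to $V\setminus P$. Its second outcome is a well-linked set, which Theorem 4.1 excludes. So $V\setminus P$ lies in a member $A$ with $\rho(A)\le g$.

Take a rank-decomposition of $G-A$ of width at most $\omega$. The set below each node has cut-rank at most $\omega+g$ in $G$. By induction from the leaves, all these sets belong to the tangle. Thus both $A$ and $V\setminus A$ are members, a contradiction. ∎

## 5 The algorithm

Theorem 4.1 says that a large well-linked set contains a vertex irrelevant to all small minimal solutions. It does not identify that vertex. We avoid identifying it by testing deletions against a polynomial sample of candidate solutions.

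The rounds follow Clarkson's sampling method [9]. The sample is made deterministic in the spirit of Impagliazzo, Nisan and Wigderson [16].

Assume $n\ge2$ and $k\ge1$. Fix a scheme with $k_1$ vertex deletions, $k_2$ edge deletions and $k_3$ edge additions, using $h=k_1+2k_2+2k_3$ distinct positions.

A tuple in $V^h$ *survives* $P\subseteq V$ if some subscheme makes $G[P]$ circular-arc, with the vertices outside $P$ treated as dummies. Let $\mathcal S(P)$ be the set of survivors. It shrinks as $P$ grows, and the instance is positive exactly when $\mathcal S(V)\ne\emptyset$. Survival of a given tuple can be tested using (K1).

Put $\varepsilon=1/\lceil n^{1/h^2}\rceil$.

### 5.1 A sample of the survivors

**Lemma 5.1.** *If $G[P]$ has rank-width at most $\omega$, we can compute in time $f(k,\omega)n^{O(1)}$ a set $\mathcal X\subseteq\mathcal S(P)$ with the following property. Whenever $P'\supseteq P$, the rank-width of $G[P']$ is at most $\omega$, and no member of $\mathcal X$ survives $P'$, we have $|\mathcal S(P')|\le\varepsilon|\mathcal S(P)|$.*

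*Proof.* We describe $\mathcal S(P)$ by disjoint unions and products, and then thin out each product.

**Step 1: describing the survivors.** Consider terms that build graphs with a fixed number of labels, starting from single vertices and the empty graph. Each operation takes a disjoint union, joins the two parts according to their labels, and relabels.

By Corollary 2.4 and the Myhill–Nerode theorem, a tree automaton with a bounded number of states recognizes the terms producing circular-arc graphs. This automaton is computable. Indeed, the bound on its states bounds the terms needed to reach them and the contexts needed to distinguish them, and (K1) evaluates these.

Take a decomposition of $G[P]$ from (K3), and add the dummies as leaves while keeping logarithmic depth. A tuple and a subscheme define a term on this tree, with labels as in Lemma 4.2. The *state* of a tuple at a node is the list of automaton states for all subschemes.

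For each node, set of positions and state, consider the family of tuples below that node having that state. Split this family according to the lowest node containing all the entries.

Each leaf contributes at most one tuple. Each internal node contributes boundedly many disjoint products $\mathcal F_1\times\mathcal F_2$ of families at its children, both with fewer positions. All these families can be counted by dynamic programming. The set $\mathcal S(P)$ is a disjoint union of families at the root.

**Step 2: what the sample must preserve.** Consider any $P'$ as in the statement. Take a decomposition of $G[P']$ of width at most $\omega$, again with the dummies added. This tree is used only in the analysis.

A *marking* is a set of nodes containing the root and closed under lowest common ancestors. Its *pieces* are the marked leaves and the leaf sets of the unmarked components. A marking with $L$ nodes has at most $2L$ pieces, each of cut-rank at most $2\omega$ in $G[P']$.

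Two subtuples on the same positions in a piece are *equivalent* if every completion by entries outside that piece gives the same answer for survival in $P'$. By Lemma 4.2, there are at most $c=c(k,\omega)$ classes.

The *profile* of a tuple records the piece of every entry and the class of its subtuple in every piece. Tuples on $d$ given positions have at most $(2cL)^d$ profiles.

Replacing subtuples one piece at a time shows that the profile of a full tuple determines survival. It also shows that a profile determines the profile for every smaller marking. Moreover, if two tuples on disjoint positions share only singleton pieces, their profiles determine the profile of their concatenation.

**Step 3: thinning the products.** Put $\eta=\varepsilon/h^2$. For each nonempty family of Step 1 on $d$ positions, we construct a probability distribution on it with this property:

> For every choice in Step 2 and every marking with at most $1+2h(h-d)/\eta$ nodes, its distribution of profiles is within total variation distance $(d-1)(h+1)\eta$ of that of a uniform tuple.

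For $d=1$, keep the whole family. For a disjoint union, mix the distributions in proportion to the sizes of the parts.

For a product, let $\nu_1,\nu_2$ be the distributions already constructed. Apply (K6) to the complete bipartite graph on their supports, with weights $\nu_1(a)\nu_2(b)$. Normalize the result to a distribution $\nu$.

The weight of a rectangle $A\times B$ is half the sum of the cut weights of $A$ and $B$, minus half that of $A\cup B$. So every rectangle keeps its probability up to $O(\gamma)$. We round the weights within this error to keep their bit lengths polynomial.

Let $L=1+2h^2/\eta$, and take $\gamma$ to be a sufficiently small constant times $\eta(2cL)^{-h}$. Then the distribution of pairs of profiles changes by at most $\eta$, for every marking with at most $L$ nodes.

Consider a marking allowed for $d$. Give each leaf the expected number of its occurrences in a uniform tuple from $\mathcal F_1$. Working upward, mark a node whenever the weight accumulated since the last marks exceeds $\eta$. Close the enlarged marking under lowest common ancestors.

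This adds at most $2h/\eta$ nodes, so the new marking is allowed for both factors. Every non-singleton piece has weight at most $\eta$. Independent uniform tuples from the factors therefore share such a piece with probability at most $h\eta$.

If the factors have $d_1$ and $d_2$ positions, the total error is at most

$$(d_1-1)(h+1)\eta+(d_2-1)(h+1)\eta+\eta+h\eta=(d-1)(h+1)\eta.$$

Let $\mathcal X$ be the support of the resulting distribution on $\mathcal S(P)$, or the empty set if $\mathcal S(P)$ is empty. The error is less than $\varepsilon$. Since profiles determine survival, $\mathcal X$ has the required property.

**Step 4: the running time.** The support of a product has at most $\Delta$ times the total size of the supports of its factors, where

$$\Delta=O(\gamma^{-2})\le f_1(k,\omega)\,\varepsilon^{-2h-2}.$$

Each leaf lies below $O(\log n)$ nodes. By induction, a family on $d$ positions below a node with $m$ leaves receives a support of size at most $m(f_2(k,\omega)\Delta\log n)^{d-1}$.

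Now $\varepsilon^{-2h(h+1)}\le f_3(h)n^4$ and $(\log n)^h\le f_4(h)n$. All supports thus have size at most $f_5(k,\omega)n^6$, and the time bound follows. ∎

### 5.2 Proof of Theorem 1.1

Let $g=g(k+1)$ and $\omega=(h^3+1)(2g+1)$. Start with $P=\emptyset$, and repeat the following $h^3+1$ times.

1. Compute $\mathcal X$ by Lemma 5.1.
2. If a member of $\mathcal X$ survives $V$, return the corresponding solution.
3. Otherwise, start with $P'=V$. Greedily remove vertices outside $P$, subject to no member of $\mathcal X$ surviving $P'$.
4. Replace $P$ by $P'$.

If no solution is returned, answer no.

Consider $v\in P'\setminus P$ at the end of step 3. Some tuple survives $P'\setminus\{v\}$ but not $P'$. Some of its operations, together with the deletion of $v$, form a solution for $G[P']$. Every minimal solution contained in this one deletes $v$, since otherwise the tuple would survive $P'$.

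Thus $v$ is $(k+1)$-essential in $G[P']$. By Corollary 4.3, each round increases the rank-width by at most $2g+1$. The rank-width therefore never exceeds $\omega$, and Lemma 5.1 applies throughout.

Each unsuccessful round multiplies the number of survivors by at most $\varepsilon$. After the last round,

$$|\mathcal S(V)|\le|\mathcal S(P)|\le n^h\varepsilon^{h^3+1}<1.$$

So a negative answer is correct. Each round takes time $f(k)n^{O(1)}$, and all the bounds used are computable. ∎

## Final remarks and future work

The main results are Theorem 1.1 and the condition on minimal solutions in Theorem 4.1. The function $f$ is very large, owing to Ramsey's theorem and the tree automaton. We close with three questions.

- Can circular-arc vertex deletion be solved in time $2^{\mathrm{poly}(k)}n^{O(1)}$?
- Does any of these modification problems admit a polynomial kernel?
- Sections 4 and 5 use only heredity, polynomial recognition, Corollary 2.4 and Theorem 3.1. Which other intersection classes satisfy these conditions? Trapezoid graphs are a natural candidate.
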